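# BEST-RESPONSE DYNAMICS AND THE FAILURE OF KRAMERS' LAW FOR SELF-STABILIZING DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

We study the transitions of a self-stabilizing diffusion between the wells of a potential as the noise intensity $\varepsilon$ tends to zero. We show that Kramers' law can fail for these transitions, and that the failure survives perturbation. In dimension at least three, for linear attraction and for every other smooth attraction of a natural class, there is an open set of potentials for which $\varepsilon\log\mathbb E\tau$ has no limit, where $\tau$ is the transition time. The well that the particle reaches, and in which its law then stays concentrated forever, changes infinitely often as $\varepsilon\to0$. The same happens in the plane for suitable convex interactions. For weak interaction we also prove a substitute for Kramers' law: all subsequential limits are given by best-response paths of a game whose strategies are the saddles.

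## 1. Introduction.

A large population of identical particles is placed in one well of a potential $U$ on $\mathbb R^d$. Each particle slides down $U$, receives weak random kicks, and is drawn toward the others through an interaction potential $A$. When the population is infinite, a tagged particle obeys

$$dX_t=-\nabla U(X_t)\,dt-\int_{\mathbb R^d}\nabla A(X_t-x)\,u_t(dx)\,dt+\sqrt\varepsilon\,dW_t,\qquad X_0=x_0. \tag{1.1}$$

Here $W$ is a Brownian motion and $u_t$ is the law of $X_t$. This is the gradient case of the *self-stabilizing diffusion* of Herrmann, Imkeller and Peithmann [14].

For $A=0$ and generic $U$, the theory of Freidlin and Wentzell [11] describes the transitions completely on the exponential scale. The time $\tau$ needed to reach another well obeys Kramers' law: $\varepsilon\log\tau$ and $\varepsilon\log\mathbb E\tau$ converge to twice a barrier height. The well that is reached is asymptotically deterministic. Finally, the law of the particle at time $e^{q/\varepsilon}$ converges for all but finitely many $q$, and its limit is called the metastable distribution.

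Our aim is to decide whether these limits exist under self-stabilization. The answer is negative. Theorem 4.3 gives an *open set* of pairs $(U,A)$, which may be centered at $A(x)=|x|^2/2$ when $d\ge3$, such that

$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb E\tau<\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\tau .$$

Moreover, there are three wells, each of which captures a fraction $1-\delta$ of the population along some sequence $\varepsilon\to0$ and keeps it forever. Here $\delta>0$ is prescribed. The exponent of the time needed to reach a given well fluctuates by a factor of at least $1/\delta$, and metastable distributions do not exist for any large $q$. Hence no genericity assumption, and no modification of the quasi-potential, can restore the classical picture.

The mechanism is as follows. Let $m_k$ be the mass that has left through the $k$th saddle. This mass pulls on the remaining particles, so the barriers are functions $H_k(m)$. If the total escaped mass is used as a clock, the shares of the saddles in the outflow approximately solve the replicator equation with payoff matrix $-(\partial_lH_k)$, run for a time of order $1/\varepsilon$. This matrix need not be symmetric, although $u_t$ follows a gradient flow. For a rock–paper–scissors matrix, the preferred saddle rotates through a number of turns that diverges with $\log(1/\varepsilon)$. The rotation has to start from a tie between three barriers, and such a tie is not generic. We use a fourth saddle to make the dynamics create the tie.

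Theorem 4.2 states what remains true for a well surrounded by any number of saddles. Along subsequences, the exit time, its mean and the exit location are all determined by one best-response path. That theorem assumes weak interaction, or equivalently a steep potential. Throughout, the potentials have bounded second derivatives.

Kramers' law for self-stabilizing diffusions was proved in [14] under global convexity, and Tugaut [19] gave another proof through particle systems. Convexity was relaxed in dimension one in [20] and removed by Aleksian and Tugaut [1]. Aleksian and Villeneuve [2] treat more general coefficients, and repulsive interactions are studied in [6]. In these works the law stays near one point mass until the exit has occurred. Saddles and metastable distributions, for which this is no longer so, are posed as open problems in [1].

For other nonlinear equations, Freidlin and Koralov [10] obtained metastable distributions. M. Herrmann, Niethammer and Velázquez [13] controlled a Kramers type exchange of mass through the dissipation of free energy, an idea that we also use. Our test functions are modifications of those of Bovier, Eckhoff, Gayrard and Klein [4].

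Oscillating time averages under cyclic competition go back to May and Leonard [17]. Their relation to best-response dynamics and Shapley's polygon is due to Gaunersdorfer and Hofbauer [12]; see also [16]. The Lyapunov functions of Section 5 are classical [15]. Related losses of a limit are known for regularized singular differential equations [9] and for Gibbs states at zero temperature [7].

In Section 2 we show that the law is close to equilibrium inside each well. In Section 3 we compute the flux through each saddle. Section 4 contains the two main theorems and the proof of the first. The examples that prove the second are constructed in Section 5.

## 2. Free energy and local equilibrium.

Let $\mathcal C$ be the space of smooth functions on $\mathbb R^d$ whose derivatives of order at least two are bounded, with the norm

$$\|F\|=|F(0)|+|\nabla F(0)|+\sup|D^2F|+\sup|D^3F| .$$

An *interaction potential* is an even function $A\in\mathcal C$ with $A(0)=0$. For such $A$ and for $U\in\mathcal C$, the coefficients of (1.1) are Lipschitz, so there is a unique strong solution [18]. We work near a reference landscape $U_*$, in which a central well is joined to $n$ deep wells.

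**ASSUMPTION 2.1.** Let $n\ge1$, $L\ge2$ and $U_*\in\mathcal C$.

(i) $U_*(x)=|x|^2$ outside a compact set.

(ii) $U_*$ has exactly $2n+1$ critical points, all nondegenerate: local minima $a_0,\dots,a_n$ and saddles $z_1,\dots,z_n$ of index one. Their values are $U_*(a_0)=0$, $U_*(z_k)=1$ and $U_*(a_k)=-L-2$ for $k\ge1$.

(iii) If $\Omega_j$ denotes the component of $\{U_*<1\}$ containing $a_j$, then $z_k\in\partial\Omega_0\cap\partial\Omega_k$.

Basins of attraction are open, so each $\Omega_j$ contains only one minimum. The two unstable branches of $z_k$ therefore end at $a_0$ and $a_k$. Put

$$B_0=\Omega_0\cap\{U_*\le\tfrac12\},\qquad B_k=\Omega_k\cap\{U_*\le-L\}\ \ (k\ge1),\qquad D=\{-L<U_*<2\}.$$

Let $\tau$ be the exit time from $D$, and let

$$m_0(t)=\mathbb P(\tau>t),\qquad m_k(t)=\mathbb P(\tau\le t,\ X_\tau\in B_k).$$

To have $\sum_jm_j=1$, we include exits through $\{U_*=2\}$ in $m_1$. They will turn out to be negligible.

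In Sections 2 and 3 we assume that

$$\|U-U_*\|+\|A\|\le\kappa,\qquad x_0\in\Omega_0,\qquad U_*(x_0)\le\tfrac14, \tag{2.1}$$

where $\kappa$ is below a threshold depending only on $U_*$, and that $\varepsilon$ is small. The constants $c,C>0$ depend only on $U_*$. The symbol $O(\varepsilon^\infty)$ denotes a quantity smaller than every power of $\varepsilon$. All error terms are uniform over the times and potentials under consideration.

Itô's formula gives $\sup_t\mathbb E|X_t|^4\le C$. Hence the effective potential $V_t=U+A*u_t$ is *admissible*, by which we mean that $\|V_t-U_*\|\le C\kappa$ for a fixed large $C$. An admissible $V$ has exactly $2n+1$ critical points $a_j(V)$, $z_k(V)$, at distance $O(\kappa)$ from those of $U_*$. Let $-\lambda_k$ be the negative eigenvalue of $D^2V(z_k(V))$. The barriers and Eyring–Kramers rates of $V$ are

$$H_k(V)=V(z_k(V))-V(a_0(V)),\qquad r_k(V)=\frac{\lambda_k}{2\pi}\sqrt{\frac{\det D^2V(a_0(V))}{|\det D^2V(z_k(V))|}}\;e^{-2H_k(V)/\varepsilon}. \tag{2.2}$$

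We write $r=\sum_kr_k$ and

$$\mathcal L_V=\frac\varepsilon2\Delta-\nabla V\cdot\nabla,\qquad \mathcal E_V(f)=\int|\varepsilon\nabla f+f\nabla V|^2\,dx .$$

For $t>0$ the law has a smooth density, again denoted by $u_t$. The classical dissipation identity (see [5] and [3], Chapter 11) states that

$$\mathcal F(u)=\int U\,du+\frac12\iint A(x-y)\,u(dx)\,u(dy)+\frac\varepsilon2\int u\log u$$

satisfies

$$\frac d{dt}\mathcal F(u_t)=-I_t,\qquad I_t=\mathcal E_{V_t}(\sqrt{u_t}). \tag{2.3}$$

**LEMMA 2.2.** *We have $\int_1^\infty I_t\,dt\le C$ and $|\partial_t\nabla V_t|+|\partial_tD^2V_t|\le C\sqrt{I_t}$.*

PROOF. The moment bound gives $\int u_t\log u_t\ge-C$, and so $\mathcal F(u_t)\ge-C$. By Girsanov's theorem, the relative entropy of $u_1$ with respect to the law of $x_0+\sqrt\varepsilon W_1$ is at most $C/\varepsilon$. Thus $\mathcal F(u_1)\le C$, and the first claim follows from (2.3).

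Next, $\partial_tu_t=\operatorname{div}(u_tv_t)$, where $v_t=\nabla V_t+\frac\varepsilon2\nabla\log u_t$ and $\int|v_t|^2u_t=I_t$. Hence

$$\partial_t\nabla V_t(x)=\int D^2A(x-y)\,v_t(y)\,u_t(y)\,dy .$$

The Cauchy–Schwarz inequality bounds this expression and its derivative in $x$. □

We shall measure the mass of a well by two test functions. One is essentially superharmonic near the saddle, and the other is essentially subharmonic. These signs make pointwise estimates of $u_t$ unnecessary.

**LEMMA 2.3.** *There is $c_1\in(0,1)$ with the following property. For each admissible $V$ and each sign, there are $\chi_0^\pm,\dots,\chi_n^\pm\in C_c^\infty(\mathbb R^d;[0,1])$ and functions $S_1^\pm,\dots,S_n^\pm$, supported in $\{U_*\ge\frac34\}$, such that:*

(a) *$\chi_j^\pm=1$ on $B_j$, and $\chi_j^\pm=0$ on $B_i$ for $i\ne j$. The support of $\chi_0^\pm$ lies in $\Omega_0\cup\{U_*\ge\frac34\}$.*

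(b) *For $k\ge1$, $\ \sup|S_k^\pm|=O(\varepsilon^\infty)$ and $\pm(\mathcal L_V\chi_k^\pm-S_k^\pm)\le C\varepsilon^{-1}\mathbf 1_{\{U_*\ge1+c_1\}}$.*

(c) *If $\varphi_0$ is $\chi_0^\pm e^{-V/\varepsilon}$ normalized in $L^2$, then $\mathcal E_V(\varphi_0)\le\varepsilon^{-C}r$. Both $\int S_k^\pm\varphi_0^2$ and $\int|S_k^\pm|\varphi_0^2$ equal $(1+o(1))r_k$.*

(d) *For $V=V_t$ we have $|\partial_t\chi_k^\pm|\le C\varepsilon^{-1/2}\sqrt{I_t}\,\mathbf 1_{\{U_*\ge3/4\}}$.*

PROOF. *Step* 1: Near a saddle. Choose orthonormal coordinates $x=(x_1,x')$ centered at $z_k(V)$ in which the Hessian is $\operatorname{diag}(-\lambda,\Lambda)$, with $\Lambda$ positive definite and $x_1>0$ on the side of $a_k$. Set

$$\ell=\sqrt{2\lambda}\,x_1\pm C_1(|x|^2+C_2\varepsilon).$$

Let $\zeta$ be an even smooth cutoff, equal to $1$ on $[-\frac12,\frac12]$, supported in $[-1,1]$ and nonincreasing on $[0,1]$. Define

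$$\Psi(s)=Z^{-1}\int_{-\infty}^s\zeta(\varepsilon^{-2/5}t)\,e^{-t^2/2\varepsilon}\,dt,$$

where $Z\sim\sqrt{2\pi\varepsilon}$ is chosen so that $\Psi(\infty)=1$. Then $\mathcal L_V\Psi(\ell)=\Psi'(\ell)\mathcal B+S$, with

$$\mathcal B=-\nabla V\cdot\nabla\ell+\frac\varepsilon2\Delta\ell-\frac\ell2|\nabla\ell|^2,\qquad S=\frac{\varepsilon^{3/5}}{2Z}\,\zeta'(\varepsilon^{-2/5}\ell)\,e^{-\ell^2/2\varepsilon}\,|\nabla\ell|^2 .$$

Since $|\ell|\ge\varepsilon^{2/5}/2$ on the support of $S$, we have $S=O(\varepsilon^\infty)$. In $\mathcal B$ the linear terms cancel, and

$$\pm\mathcal B=-2C_1(\lambda x_1^2+x'\cdot\Lambda x')-\lambda C_1(|x|^2+C_2\varepsilon)+C_1d\varepsilon+O(|x|^2)+O_{C_1,C_2}(|x|^3+\varepsilon|x|).$$

The first remainder does not depend on $C_1,C_2$. We fix these constants large. Then $\pm\mathcal B\le0$ on the ball $\mathcal N_k$ of radius $\rho$ around $z_k$, provided $\rho$ is small and $\kappa\ll\rho$. We may assume that $\mathcal N_k\subset\{U_*>\frac34\}$.

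*Step* 2: Extension. Consider the gradient flow of $U_*$. For small $\rho$, every point of $\mathcal N_l$ flows to $a_0$, $z_l$ or $a_l$. Hence the boundary of the basin of $a_k$ lies in the stable manifold of $z_k$.

Choose $c_1\ll\rho^2$. Within $\{U_*<1+2c_1\}$, this manifold is contained in the ball of radius $\rho/2$ around $z_k$. Within the same set, Taylor's formula gives $|x_1|\ge c\rho$ on the annulus between the radii $\rho/2$ and $\rho$. On this part of the annulus, $\Psi(\ell)$ and the indicator of the basin of $a_k$ both equal $\mathbf 1_{\{x_1>0\}}$. We therefore obtain a smooth function $\hat\chi_k$ on $\{U_*<1+2c_1\}$ by using $\Psi(\ell)$ in $\mathcal N_k$ and the indicator elsewhere.

Let $\psi$ be a fixed cutoff, compactly supported in $\{U_*<1+2c_1\}$ and equal to $1$ on $\{U_*\le1+c_1\}$. Put

$$\chi_k^\pm=\psi\hat\chi_k,\qquad\chi_0^\pm=\psi\Big(1-\sum_k\hat\chi_k\Big),\qquad S_k^\pm=S\,\mathbf 1_{\mathcal N_k\cap\{U_*<1+c_1\}} .$$

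Then (a) and (b) hold. Part (d) follows from Lemma 2.2, because $\ell$ depends smoothly on the saddle and its Hessian, and $\Psi'\le C\varepsilon^{-1/2}$.

*Step* 3: Laplace's method. Write $\varphi_0^2=(\chi_0^\pm)^2\mathfrak g$. By (a),

$$\mathfrak g=(1+o(1))\,(\pi\varepsilon)^{-d/2}\sqrt{\det D^2V(a_0(V))}\;e^{-2(V-V(a_0(V)))/\varepsilon}.$$

On the strip $\mathcal N_k\cap\{|\ell|\le\varepsilon^{2/5}\}$ we have $|x|\le C(\varepsilon^{2/5}+|x'|)$. Consequently

$$V-V(z_k(V))+\tfrac14\ell^2=\tfrac12\,x'\cdot\Lambda x'+O(|x'|^3+\varepsilon^{6/5}). \tag{2.4}$$

In the coordinates $(\ell,x')$, the integral of $|S_k^\pm|\mathfrak g$ over each half of the strip is therefore asymptotic to

$$\frac{\varepsilon}{2Z}\,\sqrt{2\lambda}\;\frac{(\pi\varepsilon)^{(d-1)/2}}{\sqrt{\det\Lambda}}\;\frac{\sqrt{\det D^2V(a_0(V))}}{(\pi\varepsilon)^{d/2}}\;e^{-2H_k(V)/\varepsilon}\sim r_k .$$

On the support of $S_k^\pm$, we have $S_k^\pm\ge0$ and $\chi_0^\pm=1-o(1)$ where $\ell<0$, while $\chi_0^\pm=o(1)$ where $\ell>0$. This gives the two integrals in (c).

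Finally, $\mathcal E_V(\varphi_0)=\varepsilon^2\int|\nabla\chi_0^\pm|^2\mathfrak g$. The strips contribute at most $\varepsilon^{-C}r$ by (2.4). The support of $\nabla\psi$ contributes exponentially less. □

We now set $\gamma=c_1/100$ and take $\kappa\ll\gamma$, so that $|2H_k(V)-2|\le\gamma/2$. The time horizon $T$ and the rates satisfy

$$T:=e^{(2+2\gamma)/\varepsilon},\qquad e^{-(2+\gamma)/\varepsilon}\le r_k\le r\le e^{-(2-\gamma)/\varepsilon}. \tag{2.5}$$

For $k\ge1$, multiply $e^{-V/\varepsilon}$ by a fixed cutoff that equals $1$ on $\Omega_k\cap\{U_*\le-1\}$ and is supported in $\Omega_k\cap\{U_*<0\}$. Let $\varphi_k$ be this product, normalized in $L^2$. Then $\mathcal E_V(\varphi_k)\le e^{-5/\varepsilon}$, and $\varphi_0,\dots,\varphi_n$ have disjoint supports. With $V=V_t$, decompose orthogonally

$$\sqrt{u_t}=\sum_{j=0}^nf_j(t)\varphi_j+g_t .$$

Everything below holds for either choice of sign in $\varphi_0$.

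**LEMMA 2.4.** *We have $\|g_t\|_2^2\le C\varepsilon^{-1}I_t+\varepsilon^{-C}f_0(t)^2\,r(V_t)+e^{-4/\varepsilon}$.*

PROOF. We use the harmonic approximation ([8], Chapter 11), and recall the argument to show that it is uniform in $V$. Integration by parts gives

$$\mathcal E_V(f)=\int\varepsilon^2|\nabla f|^2+(|\nabla V|^2-\varepsilon\Delta V)f^2 .$$

Take a quadratic partition of unity that isolates balls of radius of order $\varepsilon^{2/5}$ around the critical points. The localization error is $O(\varepsilon^{6/5})\|f\|_2^2$. Away from the critical points, the potential term is at least $c\varepsilon^{4/5}$. Near a critical point with Hessian eigenvalues $h_i$, the form differs by $O(\varepsilon^{6/5})$ from that of a harmonic oscillator with spectrum

$$\varepsilon\sum_i\big((2n_i+1)|h_i|-h_i\big),\qquad n_i\in\{0,1,\dots\}.$$

These numbers are at least $c\varepsilon$, except for one zero at each minimum. Hence $\mathcal E_V(f)\ge c\varepsilon\|f\|_2^2$ on a subspace of codimension $n+1$.

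If $g_t\ne0$, the span of $\varphi_0,\dots,\varphi_n,g_t$ contains a unit vector of that subspace. Since $\sqrt{\mathcal E_V}$ is a seminorm and $\mathcal E_V(\varphi_j)=o(\varepsilon)$, it follows that $\mathcal E_V(g_t)\ge c\varepsilon\|g_t\|_2^2$. On the other hand, $\mathcal E_V(g_t)\le C(I_t+\sum_jf_j^2\mathcal E_V(\varphi_j))$. □

By Lemmas 2.2 and 2.4 and the form of $\varphi_0$, we have for $\frac14\le h\le1$

$$\int_1^T\|g_t\|_2^2\,dt\le2e^{4\gamma/\varepsilon},\qquad\mathbb P(U_*(X_t)\ge h)\le2\|g_t\|_2^2+2e^{-(2h-\gamma)/\varepsilon}. \tag{2.6}$$

Also, $\|u_t-\sum_jf_j^2\varphi_j^2\|_1\le2\|g_t\|_2$. The next lemma connects this decomposition with the exit time. Put $\theta=2-\gamma$.

**LEMMA 2.5.** (a) *Let $U_*(a_j)+\gamma\le h<h'\le\frac12$. Starting at any time in $\Omega_j\cap\{U_*\le h\}$, the particle reaches $\{U_*=h'\}$ within time $t$ with probability at most $C\varepsilon^{-1}(1+t)e^{-\theta(h'-h)/\varepsilon}$.*

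(b) *We have $\int_0^T\mathbb P(U_*(X_t)\ge1+c_1)\,dt\le e^{-c_1/\varepsilon}$. The probability of reaching $\{U_*=2\}$ by time $T$ is at most $e^{-1/\varepsilon}$.*

(c) *For $1\le t\le T$ and $0\le j\le n$,*

$$\mathbb P(X_t\in B_j)=m_j(t)+O(e^{-1/(5\varepsilon)}),\qquad f_j(t)^2=m_j(t)+O(\|g_t\|_2+e^{-1/(5\varepsilon)}).$$

PROOF. Let $Y=e^{\theta U_*/\varepsilon}$. Let $\mathcal N$ be a union of small balls around the critical points of $U_*$, on each of which $U_*$ is within $\gamma$ of the critical value. Outside $\mathcal N$ we have $|\nabla U_*|\ge c(1+|x|)$. For small $\kappa$ this gives

$$\mathcal L_{V_t}Y=\frac\theta\varepsilon Y\Big(-\nabla V_t\cdot\nabla U_*+\frac\theta2|\nabla U_*|^2+\frac\varepsilon2\Delta U_*\Big)\le-Y+C\varepsilon^{-1}Y\mathbf 1_{\mathcal N}.$$

On $\Omega_j\cap\{U_*<h'\}$ the right side is at most $C\varepsilon^{-1}e^{\theta h/\varepsilon}$. Optional stopping proves (a).

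By (2.6) with $h=1-\gamma$, the expected time spent near the saddles up to time $T$ is at most $Ce^{5\gamma/\varepsilon}$. Thus

$$\mathbb E\int_0^T(Y\mathbf 1_{\mathcal N})(X_t)\,dt\le Te^{2\gamma/\varepsilon}+Ce^{(2+7\gamma)/\varepsilon}.$$

Itô's formula and Fatou's lemma now give, for each stopping time $\sigma\le T$,

$$\mathbb EY(X_\sigma)+\mathbb E\int_0^\sigma Y(X_t)\,dt\le e^{(2+8\gamma)/\varepsilon}.$$

Both claims in (b) follow from Markov's inequality.

For (c), let $B_0'=\Omega_0\cap\{U_*\le\frac14\}$ and $B_k'=\Omega_k\cap\{U_*\le-L-1\}$. If $t\ge1+e^{1/(4\varepsilon)}$, Lemma 2.2 provides $t'\in[t-e^{1/(4\varepsilon)},t]$ with $I_{t'}\le Ce^{-1/(4\varepsilon)}$. By Lemma 2.4, $X_{t'}\in\bigcup_jB_j'$ with probability $1-O(e^{-1/(5\varepsilon)})$. For smaller $t$, take $t'=0$. In both cases, (a) shows that $X_t\in\bigcup_jB_j$ with probability $1-O(e^{-1/(5\varepsilon)})$.

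Now use (b), and (a) with $h=-L$ and $h'=0$. Outside an event of probability $O(e^{-1/\varepsilon})$, up to time $T$ the particle avoids $\{U_*=2\}$ and does not leave $\Omega_k$ after hitting $B_k$, $k\ge1$. Apart from the exceptional events, therefore, $X_t\in B_0$ if $\tau>t$, and otherwise $X_t$ lies in the set $B_k$ that was hit at time $\tau$. This proves the first formula. The second follows by integrating $u_t$ over $B_j$. □

## 3. The flux through the saddles.

We next derive a closed approximate equation for $m(t)=(m_1(t),\dots,m_n(t))$. A change of order $\varepsilon$ in $m$ changes the rates by a factor of order one. For this reason, logarithmic estimates would not suffice.

### 3.1. *The barriers as functions of the masses.*

Let $\Sigma_n=\{m\in[0,1]^n:\sum_km_k\le1\}$, and put $m_0=1-\sum_km_k$. By the implicit function theorem, the system

$$\nabla U(a_j(m))+\sum_{i=0}^nm_i\nabla A(a_j(m)-a_i(m))=0,\qquad0\le j\le n, \tag{3.1}$$

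has a unique solution near $(a_0,\dots,a_n)$. This solution is smooth in $m$, and both $a_j(m)-a_j$ and its first derivatives are $O(\kappa)$. Define

$$V^m=U+\sum_{i=0}^nm_iA(\cdot-a_i(m)),\qquad H_k(m)=H_k(V^m),\qquad R_k(m)=E_ke^{-2H_k(m)/\varepsilon}.$$

Here $E_k$ is the prefactor in (2.2) for $V=U_*$. We write $R=\sum_kR_k$.

**LEMMA 3.1.** *Let $\Gamma_{kl}(A)=A(z_k-a_l)-A(z_k-a_0)-A(a_l-a_0)$. Then*

$$H_k(0)=U(z_k)-U(a_0)+A(z_k-a_0)+O(\kappa^2),\qquad\partial_lH_k(m)=\Gamma_{kl}(A)+O(\kappa^2).$$

PROOF. To first order, a nondegenerate critical value changes by the value of the perturbation at the critical point. This gives the first formula. It also gives the second, because $\partial_lV^m=A(\cdot-a_l)-A(\cdot-a_0)+O(\kappa^2)$ on compact sets. □

Call a time $t\in[1,T]$ *quiet* if $I_t\le\varepsilon^5$. By Lemma 2.2, the remaining times have Lebesgue measure at most $C\varepsilon^{-5}$.

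**LEMMA 3.2.** *Let $t$ be quiet and $m=m(t)$. If $|F(0)|+|\nabla F(0)|+\sup|D^2F|\le1$, then*

$$\int F\,du_t=\sum_{j=0}^nm_jF(a_j(m))+O(\varepsilon). \tag{3.2}$$

*Moreover, $V_t-V^m=O(\kappa\varepsilon)$ in $C^1$ on compact sets, and $r_k(V_t)=(1+O(\kappa))R_k(m)$.*

PROOF. Lemmas 2.4 and 2.5 give $\|u_t-\sum_jm_j\varphi_j^2\|_1\le C\varepsilon^2$. By the fourth moment bound and the Cauchy–Schwarz inequality, replacing $u_t$ by this mixture changes the integral of $F$ by $O(\varepsilon)$. By Laplace's method, $\varphi_j^2$ has mean $a_j(V_t)+O(\varepsilon)$ and variance $O(\varepsilon)$. Hence (3.2) holds with $a_j(V_t)$ in place of $a_j(m)$.

Apply this to the components of $\nabla A(x-\cdot)$. It shows that the points $a_j(V_t)$ solve (3.1) up to $O(\kappa\varepsilon)$. Thus $a_j(V_t)=a_j(m)+O(\kappa\varepsilon)$, which proves (3.2). Applying (3.2) to $A(x-\cdot)$ and its gradient gives the $C^1$ estimate. Hence $H_k(V_t)=H_k(m)+O(\kappa\varepsilon)$, while the prefactor in (2.2) is $(1+O(\kappa))E_k$. □

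### 3.2. *An equation for the masses.*

**PROPOSITION 3.3.** *For $0\le t_1<t_2\le T$, with $m=m(t)$ in the integrands,*

$$\Big|m_k(t_2)-m_k(t_1)-\int_{t_1}^{t_2}m_0R_k(m)\,dt\Big|\le\int_{t_1}^{t_2}m_0\big(C\kappa R_k(m)+o(1)R(m)\big)\,dt+O(\varepsilon^\infty).$$

PROOF. The interval $[0,1]$ contributes exponentially little, by (2.5) and Lemma 2.5(a). We may thus assume $t_1\ge1$.

Apply Itô's formula to $\chi_k^\pm(X_t)$, where $\chi_k^\pm$ is built from $V_t$. Its expectation is $m_k(t)+O(\varepsilon^\infty)$ by Lemmas 2.3(a) and 2.5(c). To estimate the time derivative of the test function, put $P_t=\mathbb P(U_*(X_t)\ge\frac34)$. We have $P_t\le Ce^{-1/(5\varepsilon)}$ by Lemma 2.5(c). Together with (2.6), this gives

$$\int_1^TP_t^2\,dt\le Ce^{-1/(5\varepsilon)}\int_1^T\|g_t\|_2^2\,dt+CTe^{-(3-2\gamma)/\varepsilon}=O(\varepsilon^\infty).$$

Hence $\int_1^T\sqrt{I_t}\,P_t\,dt=O(\varepsilon^\infty)$, and the time derivative is negligible by Lemma 2.3(d). Lemmas 2.3(b) and 2.5(b) now yield

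$$\pm\Big(m_k(t_2)-m_k(t_1)-\int_{t_1}^{t_2}\!\!\int S_k^\pm\,du_t\,dt\Big)\le O(\varepsilon^\infty). \tag{3.3}$$

On the support of $S_k^\pm$ we have $u_t=(f_0\varphi_0+g_t)^2$. Therefore

$$\Big|\int S_k^\pm\,du_t-f_0^2\int S_k^\pm\varphi_0^2\Big|\le\varepsilon f_0^2\int|S_k^\pm|\varphi_0^2+2\varepsilon^{-1}\sup|S_k^\pm|\,\|g_t\|_2^2 .$$

By Lemmas 2.3 and 2.4, for both signs,

$$\int S_k^\pm\,du_t=f_0^2\big(r_k(V_t)+o(1)\,r(V_t)\big)+O(\varepsilon^\infty)(I_t+e^{-4/\varepsilon}).$$

The last term integrates to $O(\varepsilon^\infty)$ over $[1,T]$. By Lemma 2.5(c), (2.5) and (2.6), replacing $f_0^2$ by $m_0$ costs at most

$$Ce^{-(2-\gamma)/\varepsilon}\big(\sqrt T\,e^{2\gamma/\varepsilon}+Te^{-1/(5\varepsilon)}\big)=O(\varepsilon^\infty).$$

Finally, we apply Lemma 3.2 at quiet times. The other times contribute $O(\varepsilon^\infty)$, since all rates are exponentially small. The two inequalities (3.3) give the claim. □

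Summing over $k$, we obtain

$$\mathbb P(t_1<\tau\le t_2)=(1+O(\kappa)+o(1))\int_{t_1}^{t_2}m_0R(m)\,dt+O(\varepsilon^\infty). \tag{3.4}$$

Since $m_0$ is nonincreasing, this implies

$$m_0(T/2)\le Ce^{-\gamma/\varepsilon}. \tag{3.5}$$

We now use the escaped mass as a clock. The time $\tau$ is finite, because the drift is bounded on $D$. It has no atoms, because $X_t$ has a density. There is thus a unique continuous map $\mu^\varepsilon:[0,1]\to\Sigma_n$ with

$$\mu^\varepsilon(\mathbb P(\tau\le t))=m(t).$$

Its components are nondecreasing and satisfy $\sum_k\mu_k^\varepsilon(s)=s$. In particular, they are $1$-Lipschitz.

**COROLLARY 3.4.** *The map $(\varepsilon,s)\mapsto\mu^\varepsilon(s)$ is continuous for $\varepsilon>0$. If $p_k^\varepsilon=R_k(\mu^\varepsilon)/R(\mu^\varepsilon)$, then for $0\le s<s'\le1$,*

$$\Big|\mu_k^\varepsilon(s')-\mu_k^\varepsilon(s)-\int_s^{s'}p_k^\varepsilon\Big|\le C\kappa\int_s^{s'}p_k^\varepsilon+o(1)(s'-s)+O(\varepsilon^\infty). \tag{3.6}$$

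PROOF. By (3.5), we may assume that $s'\le\mathbb P(\tau\le T)$. Divide $[s,s']$ into at most $1+\varepsilon^{-3}$ intervals of length at most $\varepsilon^3$. On each of them, $p_k^\varepsilon$ is constant up to a factor $1+O(\varepsilon^2)$. Apply Proposition 3.3 and (3.4) on each interval and add the results. This gives (3.6).

By Gronwall's lemma, $X$ depends continuously on $\varepsilon$ in probability, uniformly on bounded time intervals. Since $\partial D$ is smooth and the noise is nondegenerate, $(\tau,X_\tau)$ is an almost surely continuous function of the path. Hence $m(t)$ is continuous in $\varepsilon$ for each $t$. The Lipschitz bound on $\mu^\varepsilon$ gives joint continuity. □

## 4. The exit problem.

Formula (3.6) says that the escaping mass prefers the saddles that are currently lowest. In the language of games, it plays a best response to the mass that has already left.

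**DEFINITION 4.1.** A *best-response path* is a map $\mu:[0,1]\to\Sigma_n$ with nondecreasing components and $\sum_k\mu_k(s)=s$, such that $\mu_k$ is constant on every interval on which $H_k(\mu)>\min_lH_l(\mu)$. Its *cost* is

$$Q_\mu(s)=2\max_{0\le s'\le s}\ \min_kH_k(\mu(s')).$$

Our first theorem identifies the possible small noise limits.

**THEOREM 4.2.** *Suppose that Assumption 2.1 and (2.1) hold, with $\kappa$ small. Every sequence $\varepsilon\to0$ has a subsequence along which $\mu^\varepsilon$ converges uniformly. The limit $\mu$ is a best-response path, and along this subsequence:*

(a) *$\mathbb P(X_\tau\in B_k)\to\mu_k(1)$ for $1\le k\le n$;*

(b) *$\varepsilon\log\tau$ converges in law to $Q_\mu(S)$, where $S$ is uniform on $[0,1]$;*

(c) *$\varepsilon\log\mathbb E\tau\to Q_\mu(1)$.*

If the best-response path is unique, no subsequence is needed. Our second theorem shows that subsequences cannot be avoided, even for generic data. Its statement does not assume (2.1).

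**THEOREM 4.3.** *Let $0<\delta<1$ and $d\ge3$. Let $A_0$ be any interaction potential with $D^2A_0(0)$ positive definite, for instance $A_0(x)=|x|^2/2$. Then there exist*

- *a potential $U_0\in\mathcal C$, uniformly convex outside a compact set,*
- *a bounded smooth domain $D$ containing exactly one local minimum $a_0$ of $U_0$,*
- *disjoint compact neighborhoods $B_1,B_2,B_3$ of three other local minima,*

*and numbers $Q,\alpha>0$ with the following property. Consider (1.1) with any $U\in\mathcal C$, interaction potential $A$ and initial point $x_0$ such that*

$$\|U-U_0\|<\alpha,\qquad\|A-A_0\|<\alpha,\qquad|x_0-a_0|<\alpha .$$

*Let $\tau$ be the exit time from $D$, and let $\tau_k$ be the hitting time of $B_k$.*

(a) *The variables $\varepsilon\log\tau$ do not converge in law, and*

$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb E\tau<\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\tau<\infty .$$

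(b) *For each $k\in\{1,2,3\}$ there is a sequence $\varepsilon\to0$ along which*

$$\mathbb P\Big(\tau=\tau_k<e^{Q/\varepsilon},\ \text{ and }\ \tau_l>e^{Q/(\delta\varepsilon)}\text{ for }l\in\{1,2,3\}\setminus\{k\}\Big)>1-\delta .$$

(c) *Along the same sequence,*

$$\inf_{t\ge e^{Q/\varepsilon}}\mathbb P(X_t\in B_k)>1-\delta .$$

*For $d=2$, the same holds for a suitable radial, uniformly convex $A_0$, depending on $\delta$, which can be taken arbitrarily close to $|x|^2/2$.*

There is no conflict with [1, 2, 14]. The domains in those papers are attracted to one equilibrium, whereas $D$ contains the saddles, so leaving it means changing wells. We prove Theorem 4.2 now, and Theorem 4.3 in Section 5.

### 4.1. *Proof of the limit laws.*

Convergent subsequences exist by the Arzelà–Ascoli theorem. If $H_k(\mu)>\min_lH_l(\mu)$ on a compact interval, then $p_k^\varepsilon\to0$ uniformly there. By (3.6), $\mu_k$ is constant on that interval. So $\mu$ is a best-response path. Part (a) holds because exits through $\{U_*=2\}$ are negligible, by Lemma 2.5(b) and (3.5).

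Let $t(s)$ be the $s$-quantile of $\tau$, so that $\tau$ has the law of $t(S)$. Fix $0\le s_1<s_2\le s<1$. For small $\varepsilon$, (3.4) and (3.5) give

$$(1-s)\,t(s)\min_{[0,s]}R(\mu^\varepsilon)\le3,\qquad t(s)\max_{[s_1,s_2]}R(\mu^\varepsilon)\ge\frac{s_2-s_1}3 .$$

Moreover, $\varepsilon\log R(\mu^\varepsilon)\to-2\min_kH_k(\mu)$ uniformly. Shrinking $[s_1,s_2]$ to a point where the maximum defining $Q_\mu(s)$ is attained, we get $\varepsilon\log t(s)\to Q_\mu(s)$. This proves (b).

### 4.2. *Proof of the limit for the mean exit time.*

The lower bound in (c) follows from $\mathbb E\tau\ge(1-s)t(s)$ by letting $s\to1$. For the upper bound, put $\bar V=V^{\mu(1)}$ and $\bar H=\min_kH_k(\mu(1))$, and fix $0<\eta<\gamma$.

From each $x\in D$ we construct a path $\phi$ in $\{U_*\le3\}$ that ends near one of the deep minima. First follow the gradient flow of $\bar V$ to a small neighborhood of a critical point. From the central minimum, climb to the lowest saddle along an unstable branch in reversed time. From a saddle, descend along the branch leading to the deep minimum. Cross the neighborhoods of critical points by short segments. These paths have duration at most some $T_0\ge1$ that is independent of $x$, and

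$$\frac12\int|\dot\phi+\nabla\bar V(\phi)|^2\,dt\le2\bar H+\frac\eta2 .$$

Suppose that $|\nabla V_t-\nabla\bar V|\le\eta'$ on $\{U_*\le4\}$ throughout a time window of length $T_0$, where $\eta'$ is small. Apply Girsanov's theorem with the control $\dot\phi+\nabla V_t(\phi)$, as in the usual large deviations lower bound [11]. It shows that, from any point of $D$, the particle leaves $D$ during this window with probability at least $e^{-(2\bar H+\eta)/\varepsilon}$. The bound is uniform because the drifts have a common Lipschitz constant.

Fix $s$ close to $1$, and divide $[t(s),T]$ into windows of length $T_0$. On all but $C\varepsilon^{-5}$ of them we have $\int I_t\,dt\le\varepsilon^5$. Such a window contains a quiet time, and by Lemma 2.2 the drift varies by $o(1)$ across it. By Lemma 3.2 it satisfies the hypothesis of the preceding paragraph. The Markov property therefore gives

$$\mathbb P(\tau>t(s)+iT_0)\le\exp\big\{-(i-C\varepsilon^{-5})\,e^{-(2\bar H+\eta)/\varepsilon}\big\}$$

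as long as $t(s)+iT_0\le T$. In particular, $\mathbb P(\tau>T)\le\exp(-e^{c/\varepsilon})$.

After time $T$, boundedness of the drift gives an exit probability of at least $e^{-C/\varepsilon}$ in each unit of time. Hence $\mathbb E(\tau-T)^+\to0$, and

$$\limsup\varepsilon\log\mathbb E\tau\le\max\{Q_\mu(s),\,2\bar H+\eta\}\le Q_\mu(1)+\eta .$$

Letting $\eta\to0$ completes the proof of Theorem 4.2. □

## 5. The cyclic case: counterexamples.

We first analyze a game with four strategies, and then realize it by a landscape. At the beginning, strategies $1,2,4$ form a stable game, which drives their barriers into a tie. Strategy $3$ then replaces strategy $4$, and the tie becomes the center of an expanding spiral.

### 5.1. *A game with four strategies.*

For $b\ge2$ and $K\ge1$, put $\beta=b^2+b+1$ and

$$G=\begin{pmatrix}0&-b&1&\beta\\1&0&-b&0\\-b&1&0&K\\-b&1&-K&0\end{pmatrix}.$$

For a vector $w$, let $p(w)$ be the probability vector proportional to $(e^{w_k})_k$. The equation $\dot w=Gp(w)$ is the replicator equation in logarithmic coordinates. With $\omega=e^{2\pi i/3}$, associate with $w\in\mathbb R^4$ the quantities

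$$y=\big(w_1,\,w_2,\,\log(e^{w_3}+e^{w_4})\big),\qquad v=w_3-w_4,\qquad\xi=\xi(y)=y_1+\omega y_2+\omega^2y_3 .$$

The complex number $\xi$ determines $y$ up to a multiple of $(1,1,1)$. Let $\mathcal D$ be the closed disc of radius $1$ around $\xi^-=\omega\log(b+1)$. It does not contain $0$.

**LEMMA 5.1.** *Fix $b\ge2$ and a sufficiently large $K$. There is $C=C(b,K)$ such that, for every small $\delta_1>0$, the following holds for some $\eta\in(0,\delta_1/8)$ and all large $N$. Let $w:[0,N]\to\mathbb R^4$ be Lipschitz, with*

$$|\dot w-Gp(w)|_\infty\le\eta\ \text{ a.e.},\qquad|w(0)+\delta_1Ne_3|_\infty\le\eta N. \tag{5.1}$$

*Put $\sigma_1=\delta_1N/(2K+4)$.*

(a) *We have $\xi(\sigma_1)\in\mathcal D$, and $|\xi|\ge1/C$ on $[\sigma_1,N]$. Over this interval, $\arg\xi$ increases by at least $C^{-1}\log N-C$.*

(b) *We have $|\max_kw_k|\le C\delta_1N$ on $[0,N]$. Moreover, $\int_0^Np_4(w)\le C\delta_1N$ and $v(N)\ge0$.*

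PROOF. *Step* 1: Reduction to three strategies. Let $G^+$ be the upper left $3\times3$ block of $G$. Let $G^-$ be obtained from $G^+$ by replacing its last column with $(\beta,0,0)^{\mathsf T}$. Put $q=p(y)$ and $\vartheta=1/(1+e^{-v})$, so that $p_3(w)=\vartheta q_3$ and $p_4(w)=(1-\vartheta)q_3$. In $\dot y_3=\vartheta\dot w_3+(1-\vartheta)\dot w_4$, the terms containing $K$ cancel. Thus

$$\big|\dot y-(\vartheta G^++(1-\vartheta)G^-)q\big|_\infty\le\eta,\qquad|\dot v-Kq_3|\le2\eta. \tag{5.2}$$

In particular, $|\dot\xi|$ is bounded independently of $K$. Until $K$ is chosen in Step 4, all constants depend only on $b$.

*Step* 2: Lyapunov functions. Let $\tilde y=y-\log(b+1)\,e_1$ and $\tilde q=p(\tilde y)$. Let $\tilde G$ be $G^-$ with its first column multiplied by $b+1$. Then $G^-q=\tilde G\tilde q/(1+b\tilde q_1)$.

The matrix $\tilde G$ has zero diagonal, and $\tilde G_{ij}+\tilde G_{ji}=1$ for $i\ne j$. If $q^*$ is the probability vector proportional to $(\frac1{b+1},b+1,1)$, then $\tilde Gq^*$ has equal components. Hence $\Pi^-=\log\sum_ie^{\tilde y_i}-q^*\cdot y$ satisfies

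$$\nabla\Pi^-\cdot G^-q=-\frac{|\tilde q-q^*|^2}{2(1+b\tilde q_1)} .$$

In the same way, $\Pi^+=\log\sum_ie^{y_i}-\frac13\sum_iy_i-\log3$ satisfies

$$\nabla\Pi^+\cdot G^+q=\frac{b-1}2\,\big|q-(\tfrac13,\tfrac13,\tfrac13)\big|^2 .$$

Both $\Pi^-$ and $\Pi^+$ are Lipschitz functions of $\xi$ that tend to infinity with $|\xi|$. Their unique minimizers are $\xi^-$ and $0$, respectively, and $\Pi^+(0)=0$.

Next, $\xi(G^+q)=(\omega-b\bar\omega)\,\xi(q)$, and $\arg(\omega-b\bar\omega)\in(\pi/3,\pi/2)$. The components of $y$ and $q$ are ordered in the same way. So $\xi(y)$ and $\xi(q)$ lie in a common sector of opening $\pi/3$, and

$$\operatorname{Im}\big(\overline{\xi(y)}\,\xi(G^+q)\big)\ge c\,|\xi(y)|\,|\xi(q)| .$$

Fix a closed sublevel set $\mathcal K$ of $\Pi^-$ that is a neighborhood of $\xi^-$ and lies within distance $\frac12$ of it. Put $\Pi_0=\min_{\mathcal D}\Pi^+>0$. By (5.2), for large $v_0$ and small $\eta$,

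$$v\le-v_0,\ \ \xi\notin\mathcal K\quad\Longrightarrow\quad\dot\Pi^-\le-c, \tag{5.3}$$

$$v\ge v_0,\ \ \Pi^+\ge\tfrac12\Pi_0\quad\Longrightarrow\quad\dot\Pi^+\ge c\ \text{ and }\ \frac d{d\sigma}\arg\xi\ge\frac c{|\xi|}. \tag{5.4}$$

*Step* 3: Strategy $4$ does not return. The function $Y=\log\sum_ie^{y_i}$ satisfies

$$\dot Y=-(b-1)\sum_{i<j}q_iq_j+O(\eta+e^{-v}). \tag{5.5}$$

Suppose that $\xi(\sigma_2)\in\mathcal D$ and that $v\ge v_0$ on $[\sigma_2,\sigma]$. Since $y_i\le Y$, and $Y-y_i\le C$ at time $\sigma_2$, each $y_i$ increases over this interval by at most $C+C(\eta+e^{-v_0})(\sigma-\sigma_2)$.

Put $n_i=\int_{\sigma_2}^\sigma q_i$. By (5.2), a bound of the same form holds for $n_1-bn_3$ and for $n_2-bn_1$. We also have $n_1+n_2+n_3=\sigma-\sigma_2$. For large $v_0$ and small $\eta$, these relations give $n_3\ge(\sigma-\sigma_2)/(2\beta)-C_3$, with $C_3=C_3(b)$. Since $Kn_3\ge n_3$, it follows that

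$$v(\sigma)\ge v(\sigma_2)-C_3+\frac{\sigma-\sigma_2}{4\beta}. \tag{5.6}$$

If $v(\sigma_2)=v_1:=v_0+C_3+1$, then $v$ cannot return to $v_0$, and (5.6) holds for all $\sigma\ge\sigma_2$.

*Step* 4: The trajectory. On $\mathcal D$ the share $q_3$ is bounded below. Choose $K$ so large that $\dot v\ge1$ there, and that $\xi$ moves by less than $\frac12$ while $v$ passes from $-v_0$ to $v_1$.

By (5.1) and (5.2), $-2\delta_1N\le v\le-\delta_1N/4$ on $[0,\sigma_1]$. Initially $\Pi^-\le C(1+\eta N)$. If $\eta$ is small compared with $\delta_1/K$, then (5.3) forces $\xi$ into $\mathcal K$ before time $\sigma_1$. It stays there until $v=-v_0$. By the choice of $K$, it then stays in $\mathcal D$ until the time $\sigma_2$ at which $v=v_1$, and $\sigma_2\le3\delta_1N$.

After $\sigma_2$, Step 3 and (5.4) apply. They give

$$c(1+\sigma-\sigma_2)\le|\xi|\le C(1+\sigma-\sigma_2),\qquad\frac c{|\xi|}\le\frac d{d\sigma}\arg\xi\le\frac C{|\xi|}. \tag{5.7}$$

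This proves (a). Since $p_4\le e^{-v}$, the last two claims of (b) follow from (5.6).

It remains to bound $Y$, which differs from $\max_kw_k$ by at most $\log4$. On $[0,4\delta_1N]$ we have $|Y|\le C\delta_1N$. On $[4\delta_1N,N]$, (5.7) shows that $\arg\xi$ is within $N^{-1/2}$ of a multiple of $\pi/3$ only for a total time $o(N)$. At all other times the $y_i$ differ pairwise by at least $c\delta_1N^{1/2}$, so that $\sum_{i<j}q_iq_j=o(1)$. Integrating (5.5) completes the proof. □

### 5.2. *Landscapes in the plane and in space.*

Adding a constant to a column of $G$ does not change the evolution of $p(w)$. We use this freedom to make the exit cost depend on the destination. Assume $K\ge2\beta$, and put

$$h=(1,\ 2,\ 3,\ 3-b+2K/\beta),\qquad M_{kl}=h_l-G_{kl}.$$

For $\nu=(bK/\beta,\ b-K/\beta,\ -1,\ 1)$, both $h\cdot\nu$ and every component of $G\nu$ equal $b+bK/\beta$. Hence $M\nu=0$. This relation lets us work in dimension three.

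**LEMMA 5.2.** *Let $\eta'>0$. Let $d\ge3$ and let $A_0$ be as in Theorem 4.3, or let $d=2$ and let $A_0$ be as chosen in the proof. There are distinct points $a_0=0,a_1,\dots,a_4,z_1,\dots,z_4$ and numbers $\lambda,\lambda'>0$ such that*

$$|\Gamma_{kl}(A_0)-\lambda M_{kl}|\le\eta'\lambda,\qquad\lambda'\le A_0(a_i-a_j)\le C(b,K)\,\lambda'\quad(1\le i<j\le4).$$

*For $j\le3$, the constant $C(b,K)$ may be replaced by $5$.*

PROOF. Let $d\ge3$. Take $e_1,e_2,e_3$ orthonormal for the scalar product $\langle x,x'\rangle=x\cdot D^2A_0(0)x'$. For small $\rho>0$, put

$$a_l=\rho e_l\ \ (l\le3),\qquad a_4=-\rho\sum_{l\le3}\nu_le_l,\qquad z_k=-\rho\sum_{l\le3}M_{kl}e_l .$$

The points $z_k$ are distinct and nonzero, and their coordinates are nonpositive. Each $a_l$ with $l\ge1$ has a positive coordinate, and the first coordinate of $a_4$ is at most $-4\rho$. So all nine points are distinct. Since $M\nu=0$, Taylor's formula gives

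$$\Gamma_{kl}(A_0)=-\langle z_k,a_l\rangle+O(\rho^3)=\rho^2M_{kl}+O(\rho^3).$$

It also gives $A_0(a_i-a_j)=\frac12\langle a_i-a_j,a_i-a_j\rangle+O(\rho^3)$. We take $\lambda=\rho^2$ and $\lambda'=\rho^2/2$.

Let $d=2$. Put $a_l=(0,l)$ and $z_k=(16k,0)$. The sixteen distances $|z_k-a_l|$, $1\le k,l\le4$, are distinct and are not integers. Choose $\psi\in C_c^\infty(0,\infty)$ that vanishes at the integers and satisfies $\psi(|z_k-a_l|)=M_{kl}$. For small $\lambda$, the potential

$$A_0(x)=\tfrac12|x|^2+\lambda\psi(|x|)$$

is uniformly convex and close to $|x|^2/2$. It satisfies $\Gamma(A_0)=\lambda M$, and we take $\lambda'=\frac12$. □

The planar construction works for a matrix of any size $n$, with $16$ replaced by $n^2$. Thus every finite symmetric game occurs, up to a positive factor.

**LEMMA 5.3.** *Let $d\ge2$ and $L\ge2$. Any $2n+1$ distinct points are the points $a_j,z_k$ of a potential $U_*$ satisfying Assumption 2.1. The corresponding set $D$ is connected.*

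PROOF. Choose a smooth function $F\le r^2$ on $[0,\infty)$ that equals $r^2$ near $0$ and near $\infty$. We require that it have exactly two critical points in $(0,\infty)$: a nondegenerate maximum of value $1$, followed by a nondegenerate minimum of value $-L-2$. Choose a smooth $f:S^{d-1}\to[0,1]$ whose only critical points in $\{f>0\}$ are $n$ nondegenerate maxima of value $1$. Consider

$$r\sigma\longmapsto r^2-(r^2-F(r))f(\sigma),\qquad r\ge0,\ \sigma\in S^{d-1}.$$

Its radial derivative is $2r$ wherever $f(\sigma)=0$ or $F(r)=r^2$. Apart from the origin, its critical points are therefore those with $f(\sigma)=1$ and $F'(r)=0$. They are nondegenerate and have the required indices. The $n$ rays through them give (iii).

For $d\ge2$, compactly supported diffeomorphisms act transitively on ordered tuples of distinct points. Composition with such a diffeomorphism preserves Assumption 2.1, and we use one to place the critical points. Finally, $D$ is the connected open set $\{U_*<2\}$ with $n$ disjoint smooth closed balls removed, so it is connected. □

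### 5.3. *Proof of Theorem 4.3.*

*Step* 1: Choice of the potentials. Fix $b\ge100$ with $13/b<\delta$, and let $L=2/\delta$. Then choose, in this order:

- $K$ large, $\delta_1$ small, and $\eta$ as in Lemma 5.1;
- $\eta'\ll\eta$, the points of Lemma 5.2, and $U_*$ as in Lemma 5.3;
- $\alpha>0$ small.

Constants in $O(\delta_1)$ depend only on $b$ and $K$. Those in $O(\alpha)$ and $O(\alpha^2)$ may depend on the landscape.

Take $P\in C_c^\infty$, supported near the saddles, with

$$P(z_k)=-A_0(z_k)+\lambda\delta_1\mathbf 1_{\{k=3\}},$$

and set $U_0=U_*/\alpha+P$ and $Q=3/\alpha$. For small $\alpha$, the local minima of $U_0$ are $a_0,\dots,a_4$.

If $X$ solves (1.1) with data $(U,A,\varepsilon)$, then $(X_{\alpha t})$ solves it with data $(\alpha U,\alpha A,\alpha\varepsilon)$. We work with the rescaled data and denote them again by $(U,A,\varepsilon)$. They satisfy

$$\|U-U_*-\alpha P\|<\alpha^2,\qquad\|A-\alpha A_0\|<\alpha^2 .$$

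Thus (2.1) holds with $\kappa=O(\alpha)$.

*Step* 2: The rates follow the game. Define

$$J_k(m)=h\cdot m-\frac{H_k(m)-1}{\alpha\lambda}.$$

By Lemmas 3.1 and 5.2,

$$J(0)=-\delta_1e_3+O(\alpha),\qquad|\partial_lJ_k-G_{kl}|\le\eta'+O(\alpha). \tag{5.8}$$

Put $N=2\alpha\lambda/\varepsilon$ and

$$w_k(\sigma)=\log E_k+NJ_k(\mu^\varepsilon(\sigma/N)),\qquad0\le\sigma\le N.$$

The difference between $w_k$ and $\log R_k$ does not depend on $k$, so $p(w(\sigma))=p^\varepsilon(\sigma/N)$. Let $e(\sigma)=w(\sigma)-\int_0^\sigma Gp(w)$. By (3.6) and (5.8), for small $\alpha$ and $\varepsilon$,

$$|e(\sigma')-e(\sigma)|_\infty\le\tfrac\eta2|\sigma'-\sigma|+O(\varepsilon^\infty).$$

The functions $\tilde e_k(\sigma)=\min_{\sigma'}\{e_k(\sigma')+\frac\eta2|\sigma-\sigma'|\}$ are $\frac\eta2$-Lipschitz and lie within $O(\varepsilon^\infty)$ of $e_k$. Hence $\tilde w=\tilde e+\int_0^\cdot Gp(w)$ satisfies (5.1), and $\tilde w-w=O(\varepsilon^\infty)$. The conclusions of Lemma 5.1 therefore hold for $w$, up to errors $O(\varepsilon^\infty)$.

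*Step* 3: Every final angle occurs. Let $\xi^\varepsilon(s)$ be the complex number associated with $w(Ns)$, and let $s_1=\delta_1/(2K+4)$. By Corollary 3.4 and Lemma 5.1(a), the map $(\varepsilon,s)\mapsto\xi^\varepsilon(s)$ is continuous and does not vanish on $(0,\varepsilon_0]\times[s_1,1]$, for small $\varepsilon_0$. It therefore has a continuous argument.

At $s=s_1$ this argument is bounded, because $\xi^\varepsilon(s_1)$ stays in a fixed disc avoiding $0$. By Lemma 5.1(a),

$$\arg\xi^\varepsilon(1)\to\infty\qquad\text{as }\varepsilon\to0 .$$

By the intermediate value theorem, $\xi^\varepsilon(1)$ lies on any prescribed ray for arbitrarily small values of $\varepsilon$.

Fix $k\in\{1,2,3\}$, and read the indices $k\pm1$ modulo $3$. Choose a sequence $\varepsilon\to0$ for which $y_k=y_{k+1}>y_{k-1}$ at time $N$. Pass to a subsequence along which $\mu^\varepsilon\to\mu$, and write $\bar\mu=\mu(1)$. Lemma 5.1(b) and (3.6) give

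$$\bar\mu_4=O(\delta_1),\qquad\max_lJ_l(\mu(s))=O(\delta_1)\quad(0\le s\le1). \tag{5.9}$$

Since $y_3-w_3$ is bounded at time $N$, both $J_k(\bar\mu)$ and $J_{k+1}(\bar\mu)$ equal $\max_lJ_l(\bar\mu)$. By (5.8), $J(m)=Gm+O(\delta_1)$. Thus

$$\bar\mu_{k-1}-b\bar\mu_{k+1}=O(\delta_1),\qquad\bar\mu_k-b\bar\mu_{k-1}=O(\delta_1).$$

As the total mass is $1$, we obtain

$$(\bar\mu_k,\bar\mu_{k-1},\bar\mu_{k+1})=\beta^{-1}(b^2,b,1)+O(\delta_1). \tag{5.10}$$

In particular, $1-\bar\mu_k\le1/b+O(\delta_1)$.

*Step* 4: Exit time and exit location. By (5.9) and the monotonicity of the $\mu_l$,

$$Q_\mu(1)=2+2\alpha\lambda\big(\bar\mu_1+2\bar\mu_2+3\bar\mu_3+O(\delta_1)\big).$$

By (5.10), the bracket is smaller than $3/2$ for $k=1$ and larger than $5/2$ for $k=3$. Theorem 4.2(c) gives two different limit points of $\varepsilon\log\mathbb E\tau$, and shows that this quantity stays bounded. The corresponding limit laws in Theorem 4.2(b) also differ, since $Q_\mu(1)$ is the right endpoint of their support. This proves (a).

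By Theorem 4.2(a) and (3.5), the probability of $\{\tau=\tau_k\le T\}$ tends to $\bar\mu_k>1-\delta$. Since $\theta L>3.9/\delta$, Lemma 2.5(a) shows that, with conditional probability tending to $1$, the particle then stays in $\Omega_k$ for a time $e^{3.5/(\delta\varepsilon)}$. As $T<e^{3/\varepsilon}$, undoing the rescaling proves (b).

*Step* 5: The choice is permanent. In this step, constants may depend on the landscape but not on $\alpha$ or $\varepsilon$. Let $\nu_j(t)$ be the probability that $a_j$ is the point of $\{a_1,\dots,a_4\}$ nearest to $X_t$. Put

$$\varrho_t^2=\mathbb E\min_{1\le j\le4}|X_t-a_j|^2,\qquad\Theta(\nu)=\sum_{1\le i<j\le4}\nu_i\nu_jA_0(a_i-a_j).$$

For small $\alpha$, the function $U_*+\alpha P+L+2$ is bounded above and below by constant multiples of $\min_{1\le j\le4}|x-a_j|^2$. Together with the moment bound and the lower bound on the entropy, this gives

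$$\mathcal F(u_t)+L+2\ge c\varrho_t^2-C\alpha\varrho_t+\alpha\Theta(\nu(t))-C\alpha^2-C\varepsilon. \tag{5.11}$$

Choose a quiet time $t_*\in[T/2,T]$. By (3.5), $m(t_*)\to\bar\mu$. At this time

$$\varepsilon^2\int|\nabla\sqrt{u_{t_*}}|^2\le2I_{t_*}+2\int|\nabla V_{t_*}|^2\,du_{t_*}\le C .$$

The Euclidean logarithmic Sobolev inequality, $\int u\log u\le\frac d2\log(C\int|\nabla\sqrt u|^2)$, shows that the entropy term in $\mathcal F(u_{t_*})$ is $o(1)$. Using (3.2) and $a_j(\bar\mu)=a_j+O(\alpha)$, we find

$$\mathcal F(u_{t_*})+L+2\le\alpha\Theta(\bar\mu)+C\alpha^2+o(1).$$

The free energy is nonincreasing. Comparing with (5.11), we obtain, for small $\varepsilon$ and all $t\ge t_*$,

$$\varrho_t^2\le C\alpha,\qquad\Theta(\nu(t))\le\Theta(\bar\mu)+C\alpha .$$

Lemma 5.2 and (5.9)–(5.10) give $\Theta(\nu)\ge\lambda'\nu_k(1-\nu_k)$ and $\Theta(\bar\mu)\le\lambda'(5/b+O(\delta_1))$. For small $\delta_1$ and $\alpha$, it follows that

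$$\nu_k(t)(1-\nu_k(t))\le\frac6b<\frac14\qquad(t\ge t_*).$$

The function $\nu_k$ is continuous and $\nu_k(t_*)>\frac12$. So it never crosses $\frac12$, and $\nu_k(t)\ge1-12/b$ for all $t\ge t_*$. Since $B_k$ contains a fixed ball around $a_k$, Chebyshev's inequality yields

$$\mathbb P(X_t\in B_k)\ge1-\frac{12}b-C\alpha\ge1-\frac{13}b>1-\delta\qquad(t\ge t_*).$$

Undoing the rescaling proves (c). □
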